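\documentclass[11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{S_\mu}
\newcommand{\eps}{\varepsilon}

\title{A short construction of bounded Palais--Smale sequences\\
with Morse type information on a mass constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Borthwick, Chang,
Jeanjean and Soave on bounded Palais--Smale sequences with an approximate Morse index
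bound for constrained functionals. It rests on a single explicit deformation, and
requires only uniform continuity of the second derivative on bounded sets.
\end{abstract}

{\small\noindent Keywords: Minimax methods; Palais--Smale sequences; Approximate Morse
index; Monotonicity trick.}

\section{Introduction and main results}

Solutions of prescribed mass to a nonlinear Schr\"odinger equation, for instance
\[
-\Delta u+\lambda u+V(x)u=|u|^{p-2}u,\qquad \int u^2\,dx=\mu,
\]
are critical points of an energy functional on an $L^2$-sphere. For mass supercritical
$p$ the energy has no lower bound on that sphere, and one turns to minimax methods. The
resulting Palais--Smale sequences are usually controlled through scaling, which is of
little help on a bounded domain, on a metric graph, or with a general potential.

Borthwick, Chang, Jeanjean and Soave \cite{BCJS} found an abstract substitute. For
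almost every member of a monotone family of functionals, they obtain a Palais--Smale
sequence which is bounded and whose approximate Morse index does not exceed the
dimension of the minimax class. Applications can be found in \cite{CJS,SZ}. The purpose
of this note is to give a much shorter proof of their theorem.

\subsection*{Setting and statement of Theorems \ref{thm:mp} and \ref{thm:main}}

We use the framework of \cite{BCJS}, which comes from \cite[Section 8]{BL}. Let
$(E,\langle\cdot,\cdot\rangle)$ and $(H,(\cdot,\cdot))$ be real Hilbert spaces with
norms $\|\cdot\|$ and $|\cdot|$, such that $E\subset H$ and $|u|\le\|u\|$ on $E$. Given
$\mu>0$, put
\[
\M=\{u\in E: |u|^2=\mu\},\qquad T_u\M=\{v\in E:(u,v)=0\}.
\]
We write $\|\phi'|_{\M}(u)\|_*$ for the norm of $\phi'(u)$ as a linear form on
$(T_u\M,\|\cdot\|)$.

\begin{definition}
For $\phi\in C^2(E,\R)$ and $u\in\M$, set
\[
D^2\phi(u)[v,w]=\phi''(u)[v,w]-\frac{\phi'(u)u}{\mu}\,(v,w).
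\]
Given $\theta>0$, the \emph{approximate Morse index} $\tilde m_\theta(u)$ is the
supremum of the dimensions of the subspaces $W\subset T_u\M$ on which
$D^2\phi(u)[w,w]<-\theta\|w\|^2$ for all $w\ne0$.
\end{definition}

Throughout, $I\subset(0,+\infty)$ is an interval and $\Phi_\rho=A-\rho B$, $\rho\in I$,
is a family of functionals on $E$ subject to two hypotheses:
\begin{itemize}
\item[(H1)] $B\ge0$, and $A(u)\to+\infty$ or $B(u)\to+\infty$ as $\|u\|\to+\infty$;
\item[(H2)] each $\Phi_\rho$ is of class $C^2$, and $\Phi_\rho''$ is uniformly
continuous on bounded sets.
\end{itemize}
Minimax classes are always understood to be non-empty. We begin with the mountain pass
case.

\begin{theorem}\label{thm:mp}
Assume \textup{(H1)} and \textup{(H2)}. Let $\Gamma$ be the set of continuous paths
$[0,1]\to\M$ joining two fixed points $w_1,w_2$, and suppose that
\[
c_\rho:=\inf_{f\in\Gamma}\max_{[0,1]}\Phi_\rho\circ f>
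\max\{\Phi_\rho(w_1),\Phi_\rho(w_2)\}\qquad\text{for all }\rho\in I.
\]
Then the conclusion of Theorem \ref{thm:main} below holds with $d=1$.
\end{theorem}

This is the case $D=[0,1]$, $D_0=\{0,1\}$ of a statement on general homotopic families.

\begin{definition}
Let $D_0\subset D\subset\R^d$ be compact sets and $\eta_0\in C(D_0,\M)$. We call
\[
\Gamma=\{f\in C(D,\M): f=\eta_0\text{ on }D_0\}
\]
a \emph{homotopic family of dimension at most $d$}. (In \cite{BCJS} this name is given
to the collection of images $f(D)$; the minimax values are the same.)
\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}, and let $\Gamma$ be a homotopic family of
dimension at most $d$ with
\begin{equation}\label{eq:geom}
c_\rho:=\inf_{f\in\Gamma}\max_D\Phi_\rho\circ f>\max_{D_0}\Phi_\rho\circ\eta_0
\qquad\text{for all }\rho\in I.
\end{equation}
For almost every $\rho\in I$ one can find $\{u_n\}\subset\M$ and $\zeta_n\to0^+$ with
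the following properties, the index being that of $\Phi_\rho$:
\begin{itemize}
\item[(i)] $\Phi_\rho(u_n)\to c_\rho$;
\item[(ii)] $\|\Phi_\rho'|_{\M}(u_n)\|_*\to0$;
\item[(iii)] $\sup_n\|u_n\|<+\infty$;
\item[(iv)] $\tilde m_{\zeta_n}(u_n)\le d$ for every $n$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{BCJS}, $\Phi'_\rho$ and $\Phi_\rho''$ are required to be H\"older continuous on
bounded sets, which implies (H2). Theorems \ref{thm:mp} and \ref{thm:main} therefore
contain Theorems 1.5 and 1.10 of that paper. Its quantitative estimate and its
statement on non-negative sequences are recovered in Remarks \ref{rem:rate} and
\ref{rem:sign}.
\end{remark}

Property (iii) comes from Struwe's monotonicity trick \cite{St}, in the form given by
Jeanjean \cite{Je}. This part is already brief in \cite{BCJS}, and we keep it. The
difficulty lies in (iv). Index bounds for exact minimax critical points are classical,
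see Lazer and Solimini \cite{LS}. For Palais--Smale sequences they are due to Fang and
Ghoussoub \cite{FG92,FG94}, who cover the top of an almost optimal set by small pieces
with bounded overlap, deform the pieces one after another along negative subspaces of
the Hessian, and treat the points of large gradient by a further deformation.

The proof in \cite{BCJS} carries this scheme over to $\M$. It moves points along the
geodesics of one spray, transports the negative subspaces by means of a second spray,
and estimates the resulting errors, including holonomy. More recently, Song and Zou
\cite[Section 6]{SZ} have added information on the location of the sequence. Juneman,
Li and Wei \cite[Section 6]{JLW} have proved a second-order selection result for paths,
that is for $d=1$, in Banach manifolds, using charts and a continuous choice of
directions.

\subsection*{Strategy of the proof of Theorem \ref{thm:main}: a single deformation}

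Suppose that the top of an almost optimal $f\in\Gamma$ contains no point with both small
gradient and small index. We push $f$ below the minimax level in one step, replacing it
by
\begin{equation}\label{eq:one}
\hat f=\sqrt\mu\;\frac{f+ta+t^2b}{|f+ta+t^2b|}.
\end{equation}
Here $b$ is a truncation of minus the gradient, $a$ is a direction of negative
curvature, and $t$ is an explicit function of the height. The point is to choose $a$
continuously, and so that it almost does not point uphill. Let $L$ be the operator
representing the Hessian, let $g$ be the gradient and let $\beta>0$. Where $g$ is small,
we take $a$ to be a multiple of
\[
-Qe,\qquad Q=\max\{-L-\beta,0\},
\]
with $e$ a small perturbation of $g$. Unlike a spectral projection, $Q$ depends
continuously on the point even when there is no spectral gap. Its range consists of
directions of negative curvature, and its positivity controls the slope along $-Qe$.
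Since $Q$ has rank greater than $d$, we can arrange that $Qe$ never vanishes. No
geodesics, transport of subspaces, covering lemma or flow are needed, and all the
estimates reduce to one Taylor expansion.

Several ingredients are borrowed. The dimension count and the choice of a downhill
orientation are already present in \cite{FG92,FG94}. Curves of the form $u+ta+t^2b$ were
introduced in numerical optimisation by McCormick \cite{Mc} and by Mor\'e and Sorensen
\cite{MS}. Replacing geodesics by a projection onto the constraint is a standard device
of optimisation on manifolds \cite{AMS}. Our contribution is the field $-Qe$, which
allows such a step to be taken at all points of $D$ simultaneously.

\medskip

The same deformation respects symmetry, and gives the following result.

\begin{theorem}\label{thm:sym}
Assume \textup{(H1)} and \textup{(H2)}, with every $\Phi_\rho|_{\M}$ even. Let $N\ge2$,
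let $\gamma_0,\gamma_1\in C(S^{N-2},\M)$ be odd, and let $\Gamma_N$ consist of the maps
$f\in C([0,1]\times S^{N-2},\M)$ that are odd in the second variable and satisfy
$f(i,\cdot)=\gamma_i$ for $i=0,1$. If
\[
c_\rho:=\inf_{f\in\Gamma_N}\max\Phi_\rho\circ f>
\max_{i=0,1}\max\Phi_\rho\circ\gamma_i\qquad\text{for all }\rho\in I,
\]
then the conclusion of Theorem \ref{thm:main} holds with $d=N-1$.
\end{theorem}

This contains \cite[Theorem 1.12]{BCJS}, where the bound is $N$. The gain of one unit
merely reflects the fact that $[0,1]\times S^{N-2}$ embeds in $\R^{N-1}$.

\medskip

Section \ref{sec:key} contains the deformation argument, stated for a single functional
as Theorem \ref{thm:key}. We deduce Theorem \ref{thm:main} in Section \ref{sec:main} and
Theorem \ref{thm:sym} in Section \ref{sec:sym}. Only textbook results are used without
proof.

\section{Statement and proof of Theorem \ref{thm:key}}\label{sec:key}

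In this section $\phi\in C^2(E,\R)$, and $\phi''$ is uniformly continuous on bounded
sets.

\begin{theorem}\label{thm:key}
Let $\Gamma$ be a homotopic family of dimension at most $d$ such that
\[
c:=\inf_{f\in\Gamma}\max_D\phi\circ f>c_0:=\max_{D_0}\phi\circ\eta_0 .
\]
Given $R,\beta>0$, the following holds for every sufficiently small $\eps>0$. If
$f\in\Gamma$ satisfies
\begin{equation}\label{eq:top}
\max_D\phi\circ f\le c+\eps,\qquad
\|f\|\le R\ \text{ on }\ K:=\{x\in D:\phi(f(x))\ge c-\eps\},
\end{equation}
then there is $u\in f(K)$ with $\|\phi'|_{\M}(u)\|_*\le\beta$ and
$\tilde m_\beta(u)\le d$.
\end{theorem}

\subsection{Curves on $\M$ and $D^2\phi$}

For $u\in\M$ and $a,b\in T_u\M$, define
\[
\gamma_{u,a,b}(t)=\sqrt\mu\;\frac{u+ta+t^2b}{|u+ta+t^2b|}\in\M .
\]
The denominator is at least $\sqrt\mu$, since $(u,a)=(u,b)=0$. Thus $\gamma_{u,a,b}(t)$
is continuous in $(u,a,b,t)$, and $\gamma_{u,a,b}(0)=u$.

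\begin{lemma}\label{lem:taylor}
For each $R>0$ there is a non-decreasing function $\omega$ on $[0,1]$, tending to $0$
at $0$, such that
\[
\Big|\phi(\gamma_{u,a,b}(t))-\phi(u)-t\,\phi'(u)a
-t^2\Big(\phi'(u)b+\tfrac12D^2\phi(u)[a,a]\Big)\Big|\le t^2\omega(t)
\]
whenever $u\in\M$, $a,b\in T_u\M$, $\|u\|\le R$, $\|a\|,\|b\|\le1$ and $0\le t\le1$.
\end{lemma}

\begin{proof}
The curve stays in the closed ball of radius $R+2$. On this ball $\phi''$ has a modulus
of continuity $m$; in particular $\phi''$ and $\phi'$ are bounded there. All constants
below depend only on $R$, $\mu$ and these bounds. With $v=ta+t^2b$ we have
$|u+v|^2=\mu+|v|^2$, so
\[
z:=\gamma_{u,a,b}(t)-u=\Big(1+\frac{|v|^2}{\mu}\Big)^{-1/2}(u+v)-u
=ta+t^2\Big(b-\frac{|a|^2}{2\mu}u\Big)+O(t^3).
\]
It follows that
\[
\phi'(u)z+\tfrac12\phi''(u)[z,z]
=t\,\phi'(u)a+t^2\Big(\phi'(u)b+\tfrac12D^2\phi(u)[a,a]\Big)+O(t^3).
\]
By Taylor's formula, the left-hand side differs from $\phi(u+z)-\phi(u)$ by at most
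$\frac12m(\|z\|)\|z\|^2$. Since $\|z\|=O(t)$, we may take $\omega(t)=C(t+m(Ct))$ with
$C$ large.
\end{proof}

\subsection{Choosing the directions $a$ and $b$}

The dimension $d$ enters only through the next lemma.

\begin{lemma}\label{lem:generic}
Let $X\subset\R^d$ be compact and let $Q:X\to\mathcal L(E)$ be norm continuous. Suppose
that for each $x\in X$ the form $w\mapsto\langle Q(x)w,w\rangle$ is positive definite on
some subspace of dimension $d+1$. Then the maps $e$ such that $Q(x)e(x)\neq0$ for all
$x\in X$ are dense in $C(X,E)$.
\end{lemma}

\begin{proof}
For compact $V\subset X$, the set $\mathcal O_V$ of those $e\in C(X,E)$ for which $Qe$
has no zero in $V$ is open. A finite intersection of dense open sets is dense. By
compactness, it is therefore enough to show that each $x_0\in X$ has a compact
neighbourhood $V$ in $X$ with $\mathcal O_V$ dense.

Let $W$ be the subspace provided at $x_0$, and $\Pi$ the orthogonal projection onto $W$.
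The operator $M(x)=\Pi Q(x)|_W$ on $W$ is invertible at $x_0$, hence on a compact
neighbourhood $V$ of $x_0$. Given $e\in C(X,E)$ and $r>0$, put
$h=M^{-1}\Pi Qe\in C(V,W)$. By the Weierstrass theorem there is a polynomial map
$p:\R^d\to W$ with $\max_V\|h-p\|<r$. Since $\dim W>d$, the range of $p$ has measure
zero in $W$. Subtracting from $p$ a small vector outside its range, we may assume that
$p$ has no zero. By Tietze's theorem, $h-p$ extends to $k\in C(X,W)$ with $\|k\|\le r$.
On $V$ we have
\[
\Pi Q(e-k)=Mh-M(h-p)=Mp\ne0,
\]
so $e-k\in\mathcal O_V$.
\end{proof}

We recall the continuous functional calculus (see \cite[Theorem VII.1]{RS}, applied to
the complexification of $E$). For a bounded self-adjoint operator $L$, the map
$\psi\mapsto\psi(L)$ extends from real polynomials to an algebra homomorphism on
$C(\R,\R)$ with self-adjoint values. It satisfies
$\|\psi(L)\|\le\max_{|s|\le\|L\|}|\psi(s)|$, and $\psi(L)\ge0$ if $\psi\ge0$.
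Approximating $\psi$ by polynomials, one sees that $L\mapsto\psi(L)$ is norm continuous,
and that $\psi(L)$ vanishes on $\ker L$ if $\psi(0)=0$.

\begin{lemma}\label{lem:fields}
Let $K\subset\R^d$ be compact, $f\in C(K,\M)$ and $\beta,\delta>0$. Suppose that
$\tilde m_\beta(u)>d$ at every $u\in f(K)$ with $\|\phi'|_{\M}(u)\|_*\le\beta$. Then
there are $a,b\in C(K,E)$ such that, for each $x\in K$ and $u=f(x)$, the vectors
$a=a(x)$ and $b=b(x)$ belong to $T_u\M$, have norm at most $1$, and satisfy
\begin{equation}\label{eq:pair}
\phi'(u)a\le\delta,\qquad \phi'(u)b+\tfrac12D^2\phi(u)[a,a]\le-\frac\beta2 .
\end{equation}
\end{lemma}

\begin{proof}
We write $u=f(x)$ and omit the variable $x$. Let $P$ be the orthogonal projection of $E$
onto $T_u\M$. It is norm continuous in $x$, since $T_u\M$ is the kernel of the non-zero
form $(u,\cdot)\in E'$, which depends continuously on $u$. Define $g\in T_u\M$ and a
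self-adjoint operator $L$ on $E$, both continuous in $x$, by
\[
\langle g,v\rangle=\phi'(u)Pv,\qquad \langle Lv,v'\rangle=D^2\phi(u)[Pv,Pv']
\qquad(v,v'\in E).
\]
Note that $\|g\|=\|\phi'|_{\M}(u)\|_*$. Set $Q=\psi(L)$, where
$\psi(s)=\max\{-s-\beta,0\}$. The inequalities $\psi(s)\ge0$, $\psi(s)\ge-s-\beta$ and
$(s+\beta)\psi(s)^2\le0$ give
\begin{equation}\label{eq:Q}
Q\ge0,\qquad Q\ge-L-\beta,\qquad
\langle LQv,Qv\rangle\le-\beta\|Qv\|^2\quad(v\in E).
\end{equation}
Moreover $L$, and hence $Q$, vanishes on $(T_u\M)^\perp$. Being self-adjoint, $Q$ takes
its values in $T_u\M$.

On the compact set $X=\{x\in K:\|g\|\le\beta\}$ we have $\tilde m_\beta(u)>d$. By the
second inequality in \eqref{eq:Q}, $Q$ is positive definite on a subspace of dimension
$d+1$ at each point of $X$. Lemma \ref{lem:generic} yields $e\in C(X,E)$ with
$\|e-g\|\le\delta$ and $Qe\ne0$ on $X$. The continuous unit tangent field
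$w=-Qe/\|Qe\|$ on $X$ satisfies, by \eqref{eq:Q},
\begin{equation}\label{eq:w}
D^2\phi(u)[w,w]\le-\beta,\qquad
\phi'(u)w=\langle g-e,w\rangle-\frac{\langle Qe,e\rangle}{\|Qe\|}\le\delta .
\end{equation}
Now put
\[
b=-\frac{g}{\max\{\beta,\|g\|\}},\qquad
a=\begin{cases}\sqrt{1-\|b\|^2}\;w&\text{if }\|g\|\le\beta,\\
0&\text{if }\|g\|\ge\beta.\end{cases}
\]
The two formulas for $a$ agree when $\|g\|=\beta$, so $a$ is continuous. We have
$\|a\|^2+\|b\|^2=1$ and $\phi'(u)b\le-\beta\|b\|^2$. By \eqref{eq:w},
$\phi'(u)a\le\delta$ and $D^2\phi(u)[a,a]\le-\beta\|a\|^2$. These relations imply
\eqref{eq:pair}.
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Theorem \ref{thm:key}]
With $\omega$ as in Lemma \ref{lem:taylor}, let $\eps>0$ be so small that
\begin{equation}\label{eq:small}
\eps<c-c_0,\qquad \tau:=\sqrt{8\eps/\beta}\le1,\qquad \omega(\tau)\le\beta/4 .
\end{equation}
Let $f$ satisfy \eqref{eq:top}, and suppose that no point of $f(K)$ has the two required
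properties. Lemma \ref{lem:fields}, with $\delta=\eps/2$, then provides $a$ and $b$ on
$K$. For $x\in K$ define
\[
t(x)=2\sqrt{\frac{\phi(f(x))-c+\eps}{\beta}}\in[0,\tau],\qquad
\hat f(x)=\gamma_{f(x),a(x),b(x)}(t(x)),
\]
and let $\hat f=f$ on the closed set $\{\phi\circ f\le c-\eps\}$. The definitions agree
on the overlap, where $t=0$, so $\hat f$ is continuous. Since $c_0<c-\eps$, we have
$\hat f=\eta_0$ on $D_0$, and thus $\hat f\in\Gamma$. For $x\in K$, Lemma
\ref{lem:taylor}, \eqref{eq:pair} and \eqref{eq:small} give
\[
\phi(\hat f(x))\le\phi(f(x))+\frac\eps2-\frac\beta4\,t(x)^2=c-\frac\eps2 .
\]
Outside $K$ we have $\phi\circ\hat f<c-\eps$. Hence $\max_D\phi\circ\hat f<c$, contrary
to the definition of $c$.
\end{proof}

\begin{remark}\label{rem:rate}
If $\phi''$ is $\alpha$-H\"older continuous on bounded sets, $0<\alpha\le1$, one can
take $\omega(t)=Ct^\alpha$. Then \eqref{eq:small} holds with $\beta=\eps^{\alpha_1}$ for
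all small $\eps$, provided that $0<\alpha_1<\alpha/(\alpha+2)$. This gives
\cite[Theorem 2.1]{BCJS}, which is stated for $0<\alpha_1\le\alpha/(2(\alpha+2))$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\rho\mapsto c_\rho$ is finite, and it is non-increasing because $B\ge0$.
It is therefore differentiable almost everywhere. Fix an interior point $\rho$ of $I$ at
which $c_\rho'$ exists, and set $\kappa=1-c_\rho'\ge1$.

\medskip
\emph{Step 1) Almost optimal maps with bounded tops.}
For all sufficiently small $h\in(0,1]$ we have $c_{\rho-h}<c_\rho+\kappa h$, so there is
$f_h\in\Gamma$ with
\[
\Phi_\rho\circ f_h\le\Phi_{\rho-h}\circ f_h\le c_\rho+\kappa h\quad\text{on }D.
\]
If $u\in f_h(D)$ and $\Phi_\rho(u)\ge c_\rho-\kappa h$, then
\[
B(u)=\frac{\Phi_{\rho-h}(u)-\Phi_\rho(u)}{h}\le2\kappa,\qquad
A(u)=\Phi_\rho(u)+\rho B(u)\le c_\rho+\kappa+2\rho\kappa .
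\]
By (H1), $\|u\|\le R$ for a constant $R$ independent of $h$. Thus $f_h$ satisfies
\eqref{eq:top} with $\phi=\Phi_\rho$ and $\eps=\kappa h$.

\medskip
\emph{Step 2) Conclusion.}
Given $n\ge1$, apply Theorem \ref{thm:key} to $f_h$ with this $R$, with
$\beta=\zeta_n:=1/n$, and with $\eps=\kappa h\le1/n$ sufficiently small. We obtain
$u_n\in f_h(D)$ such that
\[
|\Phi_\rho(u_n)-c_\rho|\le\frac1n,\qquad
\|\Phi_\rho'|_{\M}(u_n)\|_*\le\frac1n,\qquad \|u_n\|\le R,\qquad
\tilde m_{\zeta_n}(u_n)\le d. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:sign}
Suppose that $E$ is a space of functions, that taking the pointwise modulus maps $\M$
continuously into itself and preserves every $\Phi_\rho$, and that $\eta_0$ takes
non-negative values. We may then replace $f_h$ by its modulus. Since $u_n\in f_h(D)$,
this gives $u_n\ge0$, as in \cite[Remark 1.8]{BCJS}.
\end{remark}

\section{The symmetric case}\label{sec:sym}

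Let $\sigma$ be a continuous involution of $D$ without fixed points, with
$\sigma(D_0)=D_0$. A map $f$ on a $\sigma$-invariant set is called \emph{odd} if
$f\circ\sigma=-f$. We assume that $\eta_0$ is odd and denote by $\Gamma^\sigma$ the set
of odd elements of $\Gamma$. The following is our counterpart of
\cite[Theorem 4.2]{BCJS}.

\begin{theorem}\label{thm:keysym}
If $\phi|_{\M}$ is even, Theorem \ref{thm:key} and Remark \ref{rem:rate} remain true
with $\Gamma^\sigma$ in place of $\Gamma$.
\end{theorem}

\begin{proof}
It suffices to check that $\hat f$ can be made odd when $f$ is odd.

First, when $X$ is a $\sigma$-invariant subset of $D$, Lemma \ref{lem:generic} holds
within the space of odd maps in $C(X,E)$. Indeed, in its proof take $V$ so small that
$V\cap\sigma(V)=\emptyset$, and extend $h-p$ oddly to $V\cup\sigma(V)$ before applying
Tietze's theorem. Then replace $k$ by $\frac12(k-k\circ\sigma)$. The new map is odd, has
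norm at most $r$, and still equals $h-p$ on $V$. The rest of the proof is unchanged.

Next, $T_{-u}\M=T_u\M$ and $\gamma_{-u,-a,0}=-\gamma_{u,a,0}$. Since $\phi$ is even on
$\M$, comparing the expansions of Lemma \ref{lem:taylor} along these two curves shows
that
\[
\phi'(-u)a=-\phi'(u)a,\qquad D^2\phi(-u)[a,a]=D^2\phi(u)[a,a]\qquad(a\in T_u\M).
\]
In the proof of Lemma \ref{lem:fields}, therefore, $g$ is odd, while $L$, $Q$ and the
sets $K$, $X$ are $\sigma$-invariant. By the first paragraph we may choose $e$ odd. Then
$w$, $a$ and $b$ are odd. The function $t$ is $\sigma$-invariant, so $\hat f$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The map $(s,y)\mapsto(1+s)y$ is a homeomorphism from $[0,1]\times S^{N-2}$ onto the
closed annulus $D\subset\R^{N-1}$ with radii $1$ and $2$. It turns $(s,y)\mapsto(s,-y)$
into $\sigma(x)=-x$, and identifies $\Gamma_N$ with a class $\Gamma^\sigma$ for which
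$D_0=\partial D$ and $d=N-1$. The argument of Section \ref{sec:main} now applies word
for word, with Theorem \ref{thm:keysym} in place of Theorem \ref{thm:key}.
\end{proof}

\end{document}
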